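\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PO}{\mathrm P\Omega}
\newcommand{\Alt}{\mathsf A}

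\begin{document}
\title[Simple groups and rigid local systems]{The simple groups in the finite monodromy groups of rigid local systems in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rigid local systems with finite monodromy on open sets of the projective line in characteristic $p$, allowing arbitrary wild ramification. We first show that, with finitely many exceptions independent of $p$, the simple components of their monodromy groups are alternating or of Lie type in characteristic $p$. We then determine the Lie types. Linear, unitary, odd characteristic symplectic, Suzuki and Ree groups are known to occur. No other large groups do, except possibly $G_2(q)$, ${}^3D_4(q)$, ${}^2F_4(q)$ and $\PO_8^-(q)$. Large linear, unitary and symplectic groups of dimension at least five occur only in their Weil representations. Results of this kind were known for hypergeometric sheaves.
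\end{abstract}

\tableofcontents

\section*{Introduction}
Katz, Rojas-Le\'on and Tiep \cite{KRLT} found rigid local systems with monodromy groups $2.\mathsf{Co}_1$ and $6.\mathsf{Suz}$. Such examples raise the question of which simple groups can arise from rigid local systems at all. For hypergeometric sheaves this was answered by Katz and Tiep \cite{KT}. They showed in particular that a group of Lie type must have the same characteristic $p$ as the sheaf, once the rank exceeds $22$. Their method rests on the simple spectrum of the local monodromy at $0$, which a general rigid local system does not have. Other special classes are studied in \cite{Gr}, \cite{AKNOT} and \cite{KTbook}, and the complex case in \cite{Be}.

Here we treat all rigid local systems with finite monodromy, with no hypothesis on their ramification or primitivity. Our result, Theorem \ref{main}, is that every sufficiently large simple component of the monodromy group is one of
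$$\Alt_N,\quad \PSL_N(q),\quad \PSU_N(q),\quad \PSp_N(q)\ (q\text{ odd}),\quad {}^2B_2(q),\quad {}^2G_2(q),$$
or one of $G_2(q)$, ${}^3D_4(q)$, ${}^2F_4(q)$, $\PO_8^-(q)$, where $q$ is a power of $p$. The meaning of ``sufficiently large'' does not depend on $p$. The six displayed families do occur. We cannot decide the last four.

Section 1 turns rigidity into a condition on a Galois cover. Sections 2 and 3 prove that the characteristic of the group is $p$, by means of sheaves with coefficients in the natural module. Section 4 deals with large $q$. There rigidity forces a certain cyclic cover to have at most two branch points, and we count its branch points in the root system. Sections 5 and 6 deal with fixed $q$, by character estimates and an analysis of wild inertia. The last section assembles the results. We use the classification of finite simple groups.

\section{Rigid triples}
We work over an algebraically closed field of characteristic $p>0$, and identify $\overline{\mathbb Q}_\ell$ with $\C$. A local system $\sF$ on a dense open set $j:U\subset\P^1$ is \emph{rigid} if it is irreducible and $H^1(\P^1,j_\star\End\sF)=0$. It is then determined by its local monodromies \cite[5.0.2]{Ka}.

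Let a finite group $G$ act faithfully on a connected smooth projective curve $X$, and put
$$\delta=(2g(X)-2)/|G|.$$
Above each branch point of $X\to X/G$ choose an inertia group $I=P\rtimes C$, where $P$ is a $p$-group and $C$ is cyclic of order $m$ prime to $p$. Let $I_l$ and $I^u$ be the ramification groups, with $I^u=I$ for $-1<u\le0$. Put $i(g)=l+1$ for $g\in I_l\setminus I_{l+1}$. Define a measure $\mu$ on $G\setminus\{1\}$ by
$$\int\varphi\,d\mu=\sum_I\frac1{|I|}\sum_{1\ne g\in I}i(g)\varphi(g)=\sum_I\int_{-1}^\infty\frac1{|I^u|}\sum_{1\ne g\in I^u}\varphi(g)\,du .$$
We call the part with $u>0$ the \emph{wild part}. At a given branch point the wild part has mass $\Sigma/|I|$, where $\Sigma=\sum_{l\ge1}(|I_l|-1)$, and the full mass is $1+(\Sigma-1)/|I|$. By Hurwitz, the total mass of $\mu$ is $\delta+2-2g(X/G)$. Passing to a normal subgroup multiplies $\delta$, and the integrals of class functions supported on that subgroup, by the index.

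Let $W$ be a representation of $G$, either complex, or self-dual over a field of characteristic $\ne p$. Put $h(W)=\dim H^1(X/G,j_\star W)$. The Euler--Poincar\'e formula \cite{Ra} reads
\begin{equation}\label{EP}
\sum_I\int_{-1}^\infty\Bigl(\dim W^{I^u}-\frac{\dim W}{|I^u|}\Bigr)du=\delta\dim W+2\dim W^G-h(W).
\end{equation}
For complex $W$ the left side is $\int\chi_W\,d\mu$, and $h(W)=\dim\Hom_G(W,H^1(X))$. We write $\varrho_W=\chi_W/\dim W$.

A \emph{rigid triple} $(G,V,X)$ consists of an almost simple group $G$ with socle $S$, a curve $X$ as above with $X/G=\P^1$, and a projective representation $V$ of $G$, irreducible and nontrivial on $S$, with $h(\End V)=0$. We put $n=\dim V$, and write $\tilde S$ for the universal cover of $S$.

\begin{lem}\label{reduce}
Let $\sF$ be rigid with finite monodromy group $\Gamma$. Let $L$ be a quasisimple subnormal subgroup of $\Gamma$, and $V$ a nontrivial irreducible constituent of $\sF|_L$. Then $V$ belongs to a rigid triple with $S=L/Z(L)$.
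\end{lem}
\begin{proof}
The algebra $\End V$ is a simple factor of the span of $L$ in $\End\sF$. Let $\Gamma_1$ be the stabilizer of $L$ and of the class of $V$. Distinct conjugates of $L$ commute, so the conjugates of the traceless part $\End^0V$ are linearly independent. Thus $\Ind_{\Gamma_1}^\Gamma\End^0V\subset\End\sF$. Take $G=\Gamma_1/C_\Gamma(L)$, and let $X$ be the quotient by $C_\Gamma(L)$ of the Galois cover attached to $\sF$. Then $h(\End^0V)=0$. If $X/G$ were not rational, \eqref{EP} would force it to have genus one with $X\to X/G$ \'etale, and $G$ would be abelian.
\end{proof}

For a rigid triple, \eqref{EP} gives
\begin{equation}\label{rigid}
\delta<\int|\varrho_V|^2d\mu,\qquad \delta=\int\varrho_W\,d\mu,\qquad \int\fix\,d\mu\le2+\delta|\Omega|.
\end{equation}
Here $W$ is any nontrivial irreducible constituent of $\End V$, and $\fix$ counts fixed points on any transitive $G$-set $\Omega$. Also $\delta>0$ unless $S$ embeds in $\PGL_2$ of the base field, that is, unless $S$ is $\Alt_5$ or $\PSL_2(p^f)$.

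The first assertion of (b) below goes back to Stichtenoth \cite{St}.

\begin{lem}\label{local}
\begin{enumerate}[\rm(a)]
\item For each break $l\ge1$, we have $m\mid l(|I_l|-|I_{l+1}|)$. Hence $m\mid\Sigma$. For $1\ne z\in P$ we have $i(z)|z^I|\ge m$.
\item Suppose that $X/G=\P^1$, that $0<\delta<1/42$, and that $\delta<1/(4m)$ at each wild point. Then there is one wild point, with inertia $I$, and at most one other branch point, with inertia of order $m_0\ge1$. The number $\kappa=\delta|I|$ satisfies $\kappa\ge1/m_0$ and
$$\kappa+1=\Sigma-|I|/m_0=jm/m_0$$
for an integer $j\ge1$. If $l_1$ is the first positive lower break, then $m/m_0\ge l_1-(l_1+1+\kappa)/|P|$.
\end{enumerate}
\end{lem}
\begin{proof}
A generator of $C$ acts on $I_l/I_{l+1}$ as multiplication by $\zeta^l$, with $\zeta$ a primitive $m$th root of unity \cite[IV, \S2]{Se}. This gives (a).

In (b), a tame cover with $\delta>0$ has $\delta\ge1/42$, so there is a wild point. Its excess mass $(\Sigma-1)/|I|$ is $0$ or at least $1/(4m)$, since $\Sigma\ge|P|-1$. If there are two wild points, or two tame points, then $\delta$ is the sum of these excesses and of a number which is $0$ or at least $1/6$. This contradicts the hypothesis. So $\delta=(\Sigma-1)/|I|-1/m_0$. The rest follows from $m\mid\Sigma$ and $\Sigma\ge l_1(|P|-1)$.
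\end{proof}

The main theorem is proved by contradiction. So we consider sequences of rigid triples with $|S|\to\infty$, in which $p$ may vary, and we pass to subsequences freely. The word ``bounded'' and the symbols $O$, $o$, $\ll$, $\asymp$ refer to such a sequence.

\section{The image of inertia, and a lower bound for the genus}
In this section $r\ne p$ is a prime, and modules are over $\overline\F_r$. A subgroup $H$ of an inertia group has a normal $r'$-subgroup $H'$ with $H/H'$ a cyclic $r$-group. If the Brauer character of an $H$-module $W$ is nonnegative on $H'$, then
\begin{equation}\label{pos}
\dim W^H\ge\dim W^{H'}/|H:H'|\ge\dim W/|H|.
\end{equation}
So the integrands in \eqref{EP} are nonnegative whenever $W$ is an endomorphism module.

\begin{lem}\label{abelian}
Let $M$ be a faithful module for $I=P\rtimes C$. If the dimension of $\End_I(\End(M)^{\otimes4})$ is bounded, then $I$ has an abelian subgroup of bounded index.
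\end{lem}
\begin{proof}
A primitive solvable group of degree $b$ has order at most $b^{13/4}$ \cite{Pa}, so it has at least $b^{3/4}$ orbits on quadruples. Applying this along a maximal chain of blocks in each orbit, we see that a solvable permutation group with boundedly many orbits on quadruples has bounded degree.

Let $A\le B\le P$ be normal in $I$, with $B/A$ abelian. The $I$-orbits on quadruples of weights of $B/A$ in $\End(M)^A$ give orthogonal idempotents in $\End_I(\End(M)^{\otimes4})$. So there are boundedly many such weights.

Now let $B$ be a critical subgroup of $P$ \cite[5.3.11]{Go}, and let $A=Z(B)$. Thus $B$ is characteristic, $B/A$ is abelian, and $C_P(B)=A$. By the previous paragraph applied to $A/1$, the group $A$ has boundedly many weights in $M$. So $A$ has bounded rank, and $I$ acts on it through a bounded group. For each irreducible $B$-constituent $M_i$ of $M$, the weights of $B/A$ in $\End M_i$ form a subgroup of the dual of $B/A$. These subgroups generate the dual, so $B/A$ is bounded. Hence $\Hom(B/A,A)$ is bounded, and so is $I/C_I(B)$. Finally $C_I(B)$ is abelian, being cyclic modulo the central subgroup $A$.
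\end{proof}

\begin{prop}\label{genus}
Let $S$ act faithfully on a curve of genus at least two, with invariant $\delta_S$. Let $M$ be a faithful $S$-module of dimension $D\ge2$ such that the $S$-invariants in $\End(M)^{\otimes8}$ have bounded dimension. Then $\delta_S\ge D^{-O(1)}$.
\end{prop}
\begin{proof}
We may assume that $\delta_S<D^{-16}$. Then the quotient curve is rational, and there are at most four branch points, each of mass less than $3$. Apply \eqref{EP} to $W=\End(\End(M)^{\otimes4})$, of dimension $D^{16}$. For each inertia group, either $|I|\le D^{16}$ or $\dim W^I$ is bounded.

In the second case, Lemma \ref{abelian} bounds the degrees of the complex irreducible characters of $I$. Swan conductors are integers, so all upper breaks lie in $c^{-1}\Z$ for a bounded $c$. The mass $\int(1-1/|I^u|)\,du$ is then a sum of boundedly many terms $c^{-1}(1-1/n')$ with $n'\in\Z_{>0}$.

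Altogether $\delta_S=a/b-\sum_{i=1}^k1/n_i$, with $b\le D^{O(1)}$ and $k$ bounded. Either $\delta_S\ge1/(2b)$, or some $n_i\le2kb$ and we can absorb $1/n_i$ into $a/b$. Induction on $k$ finishes the proof.
\end{proof}

We apply this in three situations. For $S$ of Lie type in characteristic $r$ and of bounded rank, $M$ is any faithful module of bounded dimension. For $S$ classical in characteristic $r$, with natural module $E$, we take $M=\End E$. For $S=\Alt_N$ we take the permutation module. In the last two cases an alternating subgroup permutes a basis with boundedly many orbits on $j$-tuples. So the invariants in $\End(M)^{\otimes j}$ are bounded for each fixed $j$.

\section{The characteristic of the group}
For $g\in\GL(M)$, put $\rk(g)=\operatorname{rank}(g-1)/\dim M$.

\begin{lem}\label{growth}
Fix $a>0$ and let $\sigma\to0$. Let $H\le\GL(M)$ have a normal $r'$-subgroup $H'$ with $H/H'$ a cyclic $r$-group. Suppose that the elements with $\rk\le\sigma$ form a proportion at least $\sigma^a$ of $H$, and let $K$ be the subgroup they generate. Then $\dim M^K\sim\dim M$.
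\end{lem}
\begin{proof}
Put $D=\dim M$ and $B(t)=\{g\in H':\rk(g)\le t\}$. Looking at one coset of $H'$, we get $|B(2\sigma)|\ge\sigma^a|H'|$. Choose $g$ with $\rk(g)\le\sigma$ whose image in $H/H'$ has maximal order. Then $K\le\langle g,B(2\sigma)\rangle$. So it suffices to rule out that $\dim[M,\langle B(2\sigma)\rangle]>\sigma^{1/2}D$.

Assume this, and let $\sigma^{2/3}\le t\le\sigma^{1/2}$. Adjoining elements of $B(2\sigma)$ one at a time, we find a subgroup $K_t$ for which $d=\dim[M,K_t]$ lies between $tD$ and $2tD$. Each irreducible constituent of $[M,K_t]$ has multiplicity at most $2\sigma D$. So the Brauer character of $[M,K_t]$ has mean square at most $2\sigma Dd$. Its absolute value is at least $d/2$ on $B(t/4)\cap K_t$, so this set has proportion at most $8\sigma/t$ in $K_t$.

Hence $K_t$ contains at least $t/(8\sigma)$ elements at mutual rank distance greater than $t/4$. The corresponding translates of $B(t/8)$ are disjoint and lie in $B(3t)$. Thus $|B(3t)|\ge\frac18\sigma^{-1/3}|B(t/8)|$. We can iterate this $\gg\log(1/\sigma)$ times, contradicting $|B(2\sigma)|\ge\sigma^a|H'|$.
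\end{proof}

We use two bounds for nontrivial irreducible characters $\chi$ of quasisimple groups of Lie type over $\F_q$, at noncentral elements $g$. By \cite{Gl},
$$|\chi(g)|/\chi(1)\le\min(19/20,\,O(q^{-1/2})).$$
For a classical group, let $s$ be the \emph{support} of $g$, that is, the codimension of its largest eigenspace on $E\otimes\overline\F_q$. Then $|\chi(g)|/\chi(1)\le q^{-\sqrt s/481}$ by \cite[Theorem 1.2.1]{LST}.

\begin{thm}\label{char}
In a sequence of rigid triples with $S$ of Lie type and $|S|\to\infty$, the characteristic of $S$ is eventually $p$.
\end{thm}
\begin{proof}
Suppose that $S$ is defined over $\F_q$, of characteristic $r\ne p$, and take $M$ as in Section 2. Since $|G:S|\ll D\log q$, Proposition \ref{genus} gives $\delta\gg D^{-O(1)}/\log q$.

By Schur's lemma, $|\varrho_V(g)|^2$ is the average of $\varrho_V([g,x])$ over $x\in\tilde S$. Modulo the centre, $[g,x]$ is uniformly distributed over $|g^S|$ elements. Hence for all $1\ne g\in G$ we have
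$$|\varrho_V(g)|^2\le\min(0.96,\,O(q^{-1/2})).$$
If $q\to\infty$, then \eqref{rigid} gives $\delta\ll q^{-1/2}$. In all cases it follows that $q\le D^{O(1)}$. So $S$ is classical of dimension $N\to\infty$, and
\begin{equation}\label{poly}
\delta\ge N^{-O(1)}.
\end{equation}

Put $G_0=G\cap\PGL(E)$ and $\sigma=N^{-1/2}$. Let $B$ be the set of $1\ne g\in G_0$ with $\rk(g)\le\sigma$ on $M=\End E$. A nontrivial element outside $B$ either is not linear or has support greater than $\sqrt N/2$. By the usual formulas for centralizers, it has $\log_q|g^S|\gg N^{3/2}$. Only $q^{O(N^{5/4})}$ elements have support at most $N^{1/4}$. So the commutator formula gives $|\varrho_V(g)|^2=O(N^{-a})$ outside $B$, for every fixed $a$. By \eqref{rigid},
\begin{equation}\label{up}
\delta\le0.96\,\mu(B)+O(N^{-a}(2+\delta)).
\end{equation}

Now let $W=\End(M^{\otimes j})$ with $j$ fixed, and let $H$ be a ramification group in $G_0$. We claim that
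\begin{equation}\label{claim}
\frac{\dim W^H}{\dim W}-\frac1{|H|}\ge(1-o(1))\frac{|B\cap H|}{|H|}-N^{-a}.
\end{equation}
If $|B\cap H|<N^{-a}|H|$, this follows from \eqref{pos}. Otherwise Lemma \ref{growth} applies to the normal subgroup $K=\langle B\cap H\rangle$.

Write $K=K'\langle g\rangle$ with $K'=K\cap H'$. On $M^{K'}$ the operator $g-1$ commutes with $H'$. Its kernel $M^K$ and its cokernel $M_K$ are therefore isomorphic $H'$-modules. Apply \eqref{pos} to $H/K$ and the submodule $\Hom(M_K^{\otimes j},(M^K)^{\otimes j})$ of $W$. We get $\dim W^H\ge(1-o(1))\dim W/|H:K|$, which proves \eqref{claim}.

Insert \eqref{claim} in \eqref{EP} for $G_0$, with $j>a$. The set of $u$ with $I^u\ne1$ has length at most twice the mass at $I$. We obtain
$$\delta\ge(1-o(1))\mu(B)-O(N^{-a}(2+\delta)).$$
Together with \eqref{up}, this gives $\delta=O(N^{-a})$ for every $a$, contrary to \eqref{poly}.
\end{proof}

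\begin{rmk}
The comparison of fixed points with a modular representation is modelled on the proof of the Guralnick--Thompson conjecture for tame covers \cite{FM}. For the genus zero problem with wild ramification and groups of bounded rank, see \cite{Gu}.
\end{rmk}

\section{Groups over large fields}
In this section $q$ is a power of $p$, and $q\to\infty$. The rank may be unbounded. We assume that $S$ is one of the following:
\begin{itemize}
\item $\PSL_N(q)$ or $\PSU_N(q)$ with $N\ge5$, or $\PSp_N(q)$ with $N\ge4$;
\item an orthogonal group of dimension $N\ge7$, with $q$ odd if $N$ is odd, other than $\PO_8^-(q)$;
\item $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ or $E_8(q)$.
\end{itemize}
The idea of using root subgroups to find constituents of $\End V$ comes from \cite{MM}.

Let $Z_1\cong\F_q$ be the highest root subgroup, and $Q_1=N_S(Z_1)$. Let $V_\psi$ be the eigenspace of $Z_1$ for a character $\psi$. We try to choose a second root subgroup $Z_2\cong\F_q$ and a smaller parabolic subgroup $Q_2$.

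\smallskip
(I) Suppose that $q$ is even and $S$ is symplectic or $F_4(q)$. Let $Z_2$ be the highest short root subgroup, and $Q_2=Q_1\cap N_S(Z_2)$. Some character of $Z_1Z_2$ in $V$ is nontrivial on both factors. To see this, work in the abelian radical of a subgroup $\mathrm{Sp}_4(q)$. Its characters are binary quadratic forms $xX^2+yXY+zY^2$, and they restrict to $Z_1Z_2$ as $(x,y)$. Some form with $y\ne0$ occurs in $V$, and it has a $\GL_2(q)$-conjugate with $xy\ne0$.

(II) In all other cases, the unipotent radical $U$ of $Q_1$ is a Heisenberg group with centre $Z_1$, of order $q^{2a+1}$ say. For $\psi\ne1$ we have $V_\psi=\omega_\psi\otimes M_\psi$, where $\omega_\psi$ is the irreducible representation of $U$ of degree $q^a$ over $\psi$. Let $K\le\tilde S$ be the derived group of a Levi complement. It is perfect with trivial multiplier. So its action on $\mathcal A=\prod_{\psi\ne1}\End M_\psi$ comes from a unique homomorphism $K\to\mathcal A^\times$.

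We call $V$ \emph{minimal} if we are in case (II) and this homomorphism is trivial. If it is nontrivial, let $Z_2$ be the highest root subgroup of a simple factor on which it is nontrivial, and let $Q_2=N_{Q_1}(Z_2U)$.

\smallskip
Let $H_1\le N_G(Q_1)$ consist of the elements which act $\F_q$-linearly on $Z_1$. If $V$ is not minimal, let $H_2\le H_1\cap N_G(Q_2)$ consist of the elements which also act linearly on $Z_2$ (on $Z_2U/U$ in case (II)). These actions define homomorphisms $H_i\to(\F_q^\times)^i$, whose images $A_i$ have bounded index. They give tame $A_i$-covers of the curves $Y_i=X/H_i$.

\begin{lem}\label{two}
Either $Y_i$ has genus one and its $A_i$-cover is \'etale, or $Y_i$ is rational and all but a proportion $O(q^{-1/3})$ of the characters of $A_i$ are ramified at exactly two points.
\end{lem}
\begin{proof}
Consider the projections onto the eigenspaces of $Z_1$, or of $Z_1$ and $Z_2$, for characters nontrivial on each factor. In case (II) with $i=2$ they are taken in $\mathcal A$. The group $H_i$ permutes these idempotents through $A_i$, which acts freely. So every character $\theta$ of $A_i$ occurs in $(\End V)|_{H_i}$.

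We claim that $\Ind_{H_i}^G\theta$ is irreducible for all but a proportion $O(q^{-1/3})$ of the $\theta$. Let $T\le Q_i$ be the Cartan subgroup of $S$. Every double coset of $H_i$ meets $N_G(T)$. By Mackey's criterion, it suffices to show that any $w\in N_G(T)$ fixing $\theta|_T$ lies in $H_i$.

Write $q=p^f$. The coroot of a relative root, and its conjugate by $w$, give homomorphisms $\F_q^\times\to(\F_q^\times)^i$ of the forms $x\mapsto x^v$ and $x\mapsto x^{p^ev'}$. Here $v,v'\in\Z^i$ are bounded and $0\le e<f$. If the two differ, their quotient has an image of order $\gg\sqrt q$. This is clear for $e\le f/2$, and otherwise we first raise to the power $p^{f-e}$. There are $O(f)$ possible quotients. So all but a proportion $O(f/\sqrt q)$ of the $\theta$ are nontrivial on all these images.

For such $\theta$, an element $w$ fixing $\theta|_T$ preserves the characters by which the coroots act on $Z_1$, and on $Z_2$ if $i=2$. As $q$ is large, these characters determine the root subgroups and their $\F_q$-structures. So $w\in H_i$, proving the claim.

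For these $\theta$ we have $\Ind_{H_i}^G\theta\subset\End V$. Hence
$$0=h(\Ind_{H_i}^G\theta)=2g(Y_i)-2+\#\{\text{points where }\theta\text{ is ramified}\}.$$
Since these $\theta$ generate the dual of $A_i$, the lemma follows.
\end{proof}

Let $T_0$ be the standard maximal split torus of the adjoint group. Let $q_*$ be the largest prime power dividing $q-1$, so that $q_*\to\infty$.

\begin{lem}\label{split}
If $Y_1$ is rational, then some $t\in G\cap T_0$ fixes a point of $X$ and acts on $Z_1$ by a scalar $\lambda$ whose order tends to infinity.
\end{lem}
\begin{proof}
Inertia generates the cyclic group $A_1$. So some $g\in H_1$ of prime power order fixes a point of $X$ and acts on $Z_1$ with order at least $q_*/2$. The element $g^6$ is inner-diagonal and semisimple, so it lies in a rational maximal torus $\mathbf T$ of the parabolic subgroup. Some power $t'$ of $g^6$ has order $\gg q_*$ dividing $q-1$.

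Frobenius acts on $\mathbf T$ as $qw$, with $w$ of finite order, so $t'\in\mathbf T^w$. The identity component of $\mathbf T^w$ is split, and the component group has bounded exponent. This is clear in the exceptional types. In the linear case, $w$ is a permutation fixing a root, and $\mathbf T^w$ is connected. In the other classical types, $w$ is a signed permutation and the exponent divides $4$.

So a bounded power of $t'$ is conjugate into $T_0$. The long relative roots generate twice every relative root, so one of them has large order on this element. Conjugate that root to the highest root.
\end{proof}

\begin{prop}\label{minimal}
The representation $V$ is minimal. In particular case {\rm(I)} does not occur.
\end{prop}
\begin{proof}
Suppose not. The group $A_2$ has a quotient $(\Z/q')^2$ with $q'\gg q_*$ a prime power. A tame cover of $\P^1$ with this group has at least three branch points of index $q'$, and almost every character of $A_2$ is ramified at all three. So by Lemma \ref{two}, $Y_2$ has genus one and its $A_2$-cover is \'etale.

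If $Y_1$ has genus one, then $Y_2\to Y_1$ is \'etale, hence Galois. Then $Q_2$ is normal in $Q_1$, which is false. If $Y_1$ is rational, the element $t$ of Lemma \ref{split} lies in $H_2$ and ramifies the $A_2$-cover.
\end{proof}

\begin{lem}\label{degree}
Put $b=\max_{\psi\ne1}\dim M_\psi$. Then $n\ll bq^{a+1}$. Moreover $b\ll q$ in the linear and unitary cases, and $b\ll\sqrt q$ in the others.
\end{lem}
\begin{proof}
The first bound holds because $\dim V^{Z_1}\le0.96\,n$, by \cite{Gl}.

Let $J\cong\SL_2(q)$ be generated by $Z_1$ and its opposite. It commutes with $K$. Let $R$ be the set of semisimple $g\in K$ which centralize no root groups other than those of $J$. We claim that $|R|\sim|K|$. This is clear in bounded rank. In general, a proportion $1-O(1/q)$ of $K$ is regular semisimple, uniformly in the rank \cite{GL}. For classical groups we must also avoid the eigenvalue $1$ on the natural module of $K$ or, in the orthogonal case, a common eigenvalue of the components in $\SL_2$ and $\Omega_{N-4}$. These events have probability $O(1/q)$. This follows from Burnside's lemma, applied to vectors in the first case and to subspaces of dimension at most two in the second.

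An element $g\in R$ has no nontrivial fixed point on $U/Z_1$. So a unitary operator on $\omega_\psi$ which implements it has trace of absolute value one. As $V$ is minimal, $|\tr(g|V_\psi)|=\dim M_\psi$. At least $(q-1)/2$ characters $\psi$ attain the maximum $b$. By Parseval,
$$\sum_{z\in Z_1}|\chi_V(gz)|^2\gg q^2b^2.$$
The element $gz$ determines $g$, and $g$ determines $J$. Summing over $g\in R$ and over the conjugates of $J$, we get
$$|\tilde S|\gg|\tilde S:N_{\tilde S}(J)|\,|K|\,q^2b^2.$$
Finally, $|N_{\tilde S}(J):K|$ is $O(q^4)$ in the linear and unitary cases, and $O(q^3)$ otherwise.
\end{proof}

We now use the lists of small degrees in \cite{TZ}, \cite{Ng} and \cite{Lu}. A nontrivial irreducible representation of $\tilde S$ is a Weil representation if it has degree $o(q^{a+3})$ in the linear and unitary cases, or degree $o(q^{a+2})$ in the symplectic case. In the remaining types there is exactly one of degree $o(q^{a+2})$. Its degree $n$ is given below, where $\Omega$ is the set of conjugates of $Z_1$.
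$$\begin{array}{c|c|c}
S&n&(q-1)q|\Omega|/n\\ \hline
\Omega_N,\ N\text{ odd}&(q^{N-1}-1)/(q^2-1)&q(q^{N-3}-1)\\
\PO^\pm_N,\ N\text{ even}&q(q^{N/2}\mp1)(q^{N/2-2}\pm1)/(q^2-1)&q^{N-2}-1\\
F_4&q^8+q^4+1&q(q^8-1)\\
E_6,\ {}^2E_6&q(q^4+1)(q^6\pm q^3+1)&q^{12}-1\\
E_7&q(q^6+1)(q^{14}-1)/(q^4-1)&q^{18}-1\\
E_8&q(q^6+1)(q^{10}+1)(q^{12}+1)&q^{30}-1
\end{array}$$
In particular $\chi_V$ is rational in these cases, and $n$ divides $q|\Omega|$.

\begin{thm}\label{large}
In the situation of this section, $S$ is eventually linear, unitary, or symplectic with $q$ odd, and $V$ is a Weil representation.
\end{thm}
\begin{proof}
It remains to exclude the groups in the table. For these $A_1=\F_q^\times$, and $V_\psi$ has dimension $d=bq^a$ for every $\psi\ne1$.

\smallskip
\emph{Step 1: $Y_1$ does not have genus one.} Otherwise the \'etale cover defines a class $\xi\in H^1(Y_1,\F_q^\times)$ of order $q-1$.

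The cyclic group $N_G(Q_1)/H_1$ acts on $\xi$ through field automorphisms. If it is nontrivial, some element $\phi$ of prime order $s$ multiplies $\xi$ by $q^{1/s}$. An automorphism of prime order $s$ of a curve of genus one either acts trivially on $H^1$, or has $s\le3$ and satisfies $1+\phi+\dots+\phi^{s-1}=0$ there. Both are incompatible with the order of $\xi$. So $H_1=N_G(Q_1)$ and $G/H_1=\Omega$.

For $\omega\in\Omega$, let $f_\omega\in\End V$ be the projection onto $[V,\omega]$. Put
$$\gamma(\omega,\omega')=\frac{12q^2}{q-1}\tr(f_\omega f_{\omega'}).$$
The diagonal value is $\gamma_0=12q^2d$. For $\omega\ne\omega'$, expand $q^2\tr(f_\omega f_{\omega'})$ as a sum of algebraic integers, indexed by pairs of nontrivial characters of $\omega$ and $\omega'$. The terms are constant on the orbits of a Cartan subgroup normalizing both.

If $\omega,\omega'$ are opposite, these orbits have length $q-1$, so the value $\gamma_1$ is an integer. Otherwise the two roots are independent, with Cartan determinant $3$ or $4$. The orbits then have length $(q-1)^2/c$ with $c\mid12$, so $\gamma(\omega,\omega')\equiv0\pmod{q-1}$.

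Since $\sum f_\omega$ is a scalar, the row sum of $\gamma$ is $12q^2(q-1)d^2|\Omega|/n$. This is divisible by $q-1$, by the table. Each $\omega$ has $q^{2a+1}$ opposites. Hence
$$\gamma_0+\gamma_1\equiv0\pmod{q-1}.$$

On the other hand, $\gamma$ is a multiple of a Gram matrix. So its image in $\C[\Omega]$ embeds in $\End V$. By rigidity, the Hecke operator $\gamma$ is zero on $H^1(Y_1,\Z_\ell)$ for each $\ell\ne p$. These groups are torsion free, so $\gamma$ kills $\xi$.

The operator of opposition sends $\xi$ to $-\xi$. Indeed, it restricts $\xi$ to the stabilizer of an opposite pair, replaces the root by its negative, and corestricts through the index $q^{2a+1}\equiv1$. Hence $\gamma_0-\gamma_1\equiv0\pmod{q-1}$. It follows that $q-1$ divides $24b$, contrary to Lemma \ref{degree}.

\smallskip
\emph{Step 2: $Y_1$ is not rational.} Suppose it is. The proportion of faithful characters of $A_1$ is $\gg1/\log q$. So by Lemma \ref{two}, the $A_1$-cover has exactly two branch points, and both are totally ramified.

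Take $t$ and $\lambda$ as in Lemma \ref{split}. Let $I$ be an inertia group of $H_1S$ containing $t$. The $I$-orbits on $\Omega$ correspond to the points of a fibre of $Y_1\to X/H_1S$. The orbit of $\omega$ is a branch point exactly when $I_\omega$ acts nontrivially on $\omega$.

If $t$ fixes $\omega$ and $x\omega$, with $x\in I$, then $t$ and $x^{-1}tx$ are conjugate in $I_\omega$, by Schur--Zassenhaus. So $\omega$ and $x\omega$ lie in one $C_I(t)$-orbit. Now $t$ acts by $\lambda$ on $Z_1$, and by $\lambda^{-1}$ on its opposite. We conclude that
\begin{itemize}
\item every long relative root takes one of the values $1,\lambda,\lambda^{-1}$ on $t$;
\item $C_I(t)$ is transitive on the set $\Omega_\lambda$ of root subgroups on which $t$ acts by $\lambda$.
\end{itemize}
The same holds for $t^2$, and we replace $t$ by $t^2$.

The long relative roots form a system of type $D_s$ (with $s\ge3$ the Witt index), $D_4$, $E_6$, $E_7$ or $E_8$. Since $\lambda$ has large order, $t$ defines a grading of this system by $\{0,\pm1\}$. This is impossible for $E_8$. In the other cases the centralizer of $t$ in the adjoint group is the corresponding Levi subgroup, and $\Omega_\lambda$ is the set of rational points of a flag variety $\Xi$ of it. The possibilities are as follows, with the rank of the group induced on $\Xi$.
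$$\begin{array}{c|cccccc}
S&\text{orthogonal}&\text{orthogonal}&F_4&{}^2E_6&E_6&E_7\\ \hline
\Xi&\text{quadric}&\mathrm{Gr}(2,s)&\text{quadric}&\text{quadric}&D_5/P_5&E_6/P_1\\
\dim\Xi&N-4&2s-4&5&6&10&16\\
\text{rank}&\lfloor N/2\rfloor-1&s-1&3&4&5&6
\end{array}$$

As $|\Omega_\lambda|\equiv1\pmod p$, the normal $p$-subgroup $C_P(t)$ acts trivially on $\Omega_\lambda$. So every tame complement $C\ni t$ is transitive on $\Omega_\lambda$. The sixth power of a generator of $C$ is a semisimple element of the Levi subgroup. Therefore $q^{\dim\Xi}\le6(q+1)^{\rm rank}$. But $\dim\Xi\ge\frac43\,{\rm rank}$, except for $\mathrm{Gr}(2,3)$.

Since $\PO_8^-(q)$ is excluded, this leaves $S=\Omega_7(q)$ with $q$ odd. Choose $C\ni t$ so that it contains a tame complement of $I_\omega$, for some $\omega\in\Omega_\lambda$. As $C$ is abelian and transitive, $C_\omega$ fixes the projective plane $\Omega_\lambda$ pointwise. So $C_\omega$ consists of scalars in the Levi subgroup $\GL_3(q)$ of $\mathrm{SO}_7(q)$, and these act on $\omega$ by squares. This contradicts total ramification.
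\end{proof}

\section{Characters of bounded level}
In this section and the next, $q$ is fixed and $S$ is classical of dimension $N\to\infty$. Let $S_1$ be the corresponding group $\SL$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$, and let $E$ be its natural module, over the field $\F$. As in \cite{GLT}, we call the least $k$ for which an irreducible representation of $S_1$ occurs in $\C[E^k]$ its \emph{level}. The level is invariant under automorphisms. Put $k_0=4$ in the linear case, and $k_0=2$ otherwise.

\begin{lem}\label{level}
Either $V$ is a Weil representation of a linear, unitary or odd characteristic symplectic group, or $\End V$ has a constituent of level $k_0$ or $k_0+1$.
\end{lem}
\begin{proof}
Let $\mathcal E_k\subset\End V$ be the sum of the $S$-constituents of level at most $k$. Then $\mathcal E_k\mathcal E_l\subset\mathcal E_{k+l}$. The long root elements lie in $\mathcal E_2$, and they generate the algebra $\End V$. If $\mathcal E_{k_0+1}=\mathcal E_{k_0-1}$, it follows that $\End V=\mathcal E_{k_0-1}$.

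Then $\End V$ has boundedly many distinct constituents $W$. Each has $\|\chi_W\|_4=O(1)$, since $S_1$ has boundedly many orbits on $E^{4k_0}$. Let $c$ be the largest multiplicity, and put $f=|\chi_V|^2$. By H\"older's inequality,
$$c\ll\|f\|_{4/3}\le\|f\|_1^{1/2}\|f\|_2^{1/2}\ll c^{1/2}.$$
So $c$ is bounded and $n^2\ll|E|^{k_0-1}$. By \cite{TZ}, only the stated Weil representations are this small.
\end{proof}

Let $\Omega$ now be the set of singular points of $E$ or, in the linear case, the set of incident point--hyperplane pairs. Put $\nu=|\Omega|$ and $\varphi=1+\fix$. Thus $\nu\asymp|E|^{k_0/2}$.

\begin{lem}\label{estimate}
Let $W$ be an irreducible representation of $G$ of level $k\in\{k_0,k_0+1\}$. There is an integer $e$, depending only on $q$, such that
$$|\varrho_W(g)|\ll\nu^{-2}\bigl(\varphi(g)^2+\varphi(g^e)\bigr).$$
If $g\ne1$ is linear of bounded support, then $|\varrho_W(g)|\le(\frac12+o(1))\fix(g)/\nu$.
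\end{lem}
\begin{proof}
We use the standard description of the commutant of $S_1$ on $\C[E^k]$; compare \cite{GH} and \cite{GNW}. By Witt's theorem, the orbit of $(x,y)\in E^k\times E^k$ is determined by its linear relations and its Gram data. So the commutant has a basis of boundedly many operators $T$, with kernels proportional to
$$1_{M\otimes E}(x,y)\,\psi(b(x,y)).$$
Here $M\subset\F^{2k}$ is a subspace, $\psi$ is a nontrivial character of $\F_p$, and $b$ is an $\F_p$-linear function of the Gram data on $M\otimes E$. In the linear case $b=0$. Distinct basis elements make an angle $\pi/2+o(1)$ for the Hilbert--Schmidt product. This follows by comparing supports if the subspaces $M$ differ, and by evaluating a Gauss sum otherwise.

Let $M_1$ be the first projection of $M$, and let $M_0=M\cap(0\oplus\F^k)$. Summing over $M_0\otimes E$, we can write $T$ as the composite of four operators:
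\begin{itemize}
\item multiplication by a quadratic phase;
\item a partial Fourier transform along $M_0\otimes E$;
\item pullback along a linear map $\Lambda:M_1\to\F^k$, followed by extension by zero;
\item multiplication by a quadratic phase.
\end{itemize}
We may therefore scale $T$ to be a partial isometry. If $\Lambda$ has rank $j<k$, the range of $T$ is isomorphic to $\C[E^j]$, and $T$ kills every submodule of level $k$. Otherwise $T$ is unitary. It then normalizes the Heisenberg group of translations and characters of $E^k$, and acts on its quotient $E^{2k}$ by a matrix $s\in\GL_{2k}(\F)$. In the linear case it simply permutes $E^k$ by some $s\in\GL_k(\F)$. We have $s=1$ only if $T$ is the identity.

Suppose that $A=\sum a_TT$ has operator norm at most one. Then the $a_T$ are bounded. Indeed, $|\langle A,T\rangle|\le\operatorname{rank}T=\langle T,T\rangle$. The numbers $\langle T',T\rangle/\langle T,T\rangle$ have absolute value at most one, and they are $o(1)$ if $T'\ne T$ and $\operatorname{rank}T'\le\operatorname{rank}T$. So they form a unitriangular matrix up to $o(1)$, and its inverse is bounded.

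Lift $g$ to a semilinear similitude or a duality. It acts on $\C[E^k]$, by a Fourier transform in the case of a duality, and normalizes $S_1$. For linear $g$, let $F(g)$ be the cardinality of its largest eigenspace in $E$. For other $g$ put $F(g)=1$. Let $e$ be twice the order of $\Gamma\mathrm L_{2k_0+2}(\F)$. We claim that
\begin{equation}\label{trace}
|\tr(gA)|\ll\max\bigl(F(g),F(g^e)^{1/2}\bigr)^k.
\end{equation}

It suffices to treat $A=T$. If $T$ is not unitary, write $T=J_1J_2^*$ with equivariant isometries $J_1,J_2:\C[E^j]\to\C[E^k]$. Then $\tr(gT)=\tr(g\cdot g^{-1}J_2^*gJ_1)$, and we use induction on $k$.

If $T$ is unitary, then $|\tr(gT)|^2$ is at most the number of fixed points of $gT$ on the Heisenberg quotient. For linear $g$ the action there is $g\otimes s$, after absorbing the multiplier of $g$ into $s$. Take a composition series for $s$. A factor of dimension one contributes at most $F(g)$ to the number of fixed points, and a factor of larger dimension at most $F(g^e)$. If $g$ is not linear, the fixed points form a space over a proper subfield, or the two summands of the Heisenberg quotient are interchanged. Their number is then at most the square root of the number for $(gT)^e$. In the linear case with $g$ not a duality, we count fixed points on $E^k$ in the same way. This proves \eqref{trace}.

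Each irreducible constituent of $W$ under $\langle S_1,g\rangle$ is, up to a linear twist, a submodule $W'\subset\C[E^k]$ of level $k$. Let $A$ be the orthogonal projection onto $W'$. Only unitary $T$ act nontrivially on $W'$, so one of them has $|a_T|\gg1$. Hence $\dim W'=\langle A,A\rangle\gg|E|^k$. The first assertion now follows from \eqref{trace} and the inequality $F^{k_0/2}\ll\varphi$.

Finally, choose the lift $g$ with $g-1$ of bounded rank. The same counts give $\tr(gT)=o(|E|^k)$ and $\tr T=o(|E|^k)$ for $T\ne1$. Hence $\varrho_{W'}(g)=(F(g)/|E|)^k+o(1)$. Also $\fix(g)/\nu=(F(g)/|E|)^{k_0/2}+o(1)$, and $F(g)\le|E|/2$. This gives the second assertion.
\end{proof}

The same method gives a weaker conclusion for the alternating groups.

\begin{prop}\label{alt}
If $S=\Alt_N$ with $N\to\infty$, then $n\le N^{O(1)}$. In particular $V$ is not a spin representation.
\end{prop}
\begin{proof}
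Define the level by the action on $k$-tuples of letters. By Proposition \ref{genus} we can fix $k$ with $N^{1-k}=o(\delta)$. Use $3$-cycles in the proof of Lemma \ref{level}. We find that either $n\le N^{O(1)}$, or $\End V$ has a constituent $W$ of level $j$ with $2k\le j\le2k+2$.

Suppose the latter. Up to sign, $\chi_W$ is a polynomial of weighted degree $j$ in the numbers of cycles of each length, and $\dim W\asymp N^j$. Let $f$ and $f_k$ be the proportions of letters and of injective $k$-tuples fixed by $g$. Then
$$|\varrho_W|\ll f^j+N^{-k},\quad |\varrho_W|\le f^j+O\Bigl(\frac{1-f}N\Bigr),\quad f_k=f^k+O\Bigl(\frac{1-f}N\Bigr).$$
Use the first estimate for small $f$, and the other two for the remaining $f$. We get $f_k-|\varrho_W|\ge c(1-f)f_k-O(N^{-k})$ for a constant $c>0$. Since $1-f\ge2/N$ for $g\ne1$, \eqref{rigid} gives $\int f_k\,d\mu\ll N^{1-k}(2+\delta)$. It follows that $\delta\ll N^{1-k}$, a contradiction. Spin representations have exponential degree, so the last assertion follows.
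\end{proof}

\section{Classical groups over a fixed field}
\begin{thm}\label{small}
Let $q$ be a fixed power of $p$, and let $S$ be classical of dimension $N\to\infty$. Then $S$ is eventually linear, unitary, or symplectic with $q$ odd, and $V$ is a Weil representation.
\end{thm}
\begin{proof}
Suppose not. Then Lemma \ref{estimate} applies to some constituent $W$ of $\End V$. For fixed $\varepsilon>0$, the set $B_\varepsilon=\{g\ne1:\varphi(g)\ge\varepsilon\nu\}$ consists of linear elements of bounded support. By \eqref{rigid},
\begin{equation}\label{basic}
\delta\nu\le\bigl(\tfrac12+o(1)\bigr)\int_{B_\varepsilon}\fix\,d\mu+O\Bigl(\varepsilon\int\varphi\,d\mu+\frac1\nu\int\varphi(g^e)\,d\mu\Bigr).
\end{equation}
Take $\varepsilon$ small and use $\int\fix\,d\mu\le2+\delta\nu$. We get
$$\delta\nu=O(1),\qquad\int\varphi\,d\mu=O(1).$$

Elements of $G$ of order prime to $p$ have order $O(\nu^{1/2})$ \cite{GMPS}. So Lemma \ref{local}(b) applies, and we use its notation. By Lemma \ref{local}(a),
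\begin{equation}\label{fixb}
\varphi(z)\ll|I|/m\quad(1\ne z\in P),\qquad\varphi(g)\ll m_0\quad(g\ne1\text{ in the tame inertia group}).
\end{equation}
In particular $B_\varepsilon$ misses the inertia group of the tame point.

\smallskip
\emph{Step 1: $|I|\gg\nu$.} Otherwise $\kappa\to0$, and so $m_0\to\infty$. As $\Sigma\ge2$, we get $\Sigma/|I|\ll1/m_0$. As $m\mid\Sigma$, we get $|P|\to\infty$. Lemma \ref{local}(b) now gives $j=l_1=1$ and $m\sim m_0$.

Since $l_1=1$, each $g\in I\setminus P$ acts without nontrivial fixed points on $I_1/I_2$. So $g$ has more than $m$ conjugates in $I$, and the first bound in \eqref{fixb} holds for all $1\ne g\in I$. The elements with $g^e=1$ have mass $O(1/m)$. By Lemma \ref{estimate},
$$\delta\nu^2\ll|I|/m+m_0+\nu/m\ll\nu/m.$$
Thus $\kappa\ll|I|/(\nu m)=o(1/m_0)$, contrary to Lemma \ref{local}(b).

\smallskip
\emph{Step 2: the action of $I$ on $E$.} An $I$-orbit on $\Omega$ with stabilizers of order $c$ contributes $1-1/c$ to the part $u\le0$ of $\int\fix\,d\mu$. By Step 1, $I$ therefore has boundedly many orbits on $\Omega$.

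In the linear case, let $I'\le I$ be the subgroup of index at most two which acts semilinearly. Then $E$ has boundedly many composition factors under $I'$, and one of them, $\bar E$, has unbounded dimension. The linear elements of $P$ act trivially on $\bar E$. So $I'$ induces a group of order $O(|\bar E|)$ on the $\asymp|\bar E|^2$ incident pairs of $\bar E$. This is a contradiction.

In the other cases, let $L$ be a maximal $I$-stable totally singular subspace. If $L^\perp/L$ had unbounded dimension, $P\cap S$ would act trivially on it, by the Borel--Tits theorem. Then $I$ would induce a group of order $O(|L^\perp/L|^{1/2})$ on its singular points, which is too small. So $|L|\asymp\nu^{1/2}$.

Let $0=L_0\subset\dots\subset L_t=L$ be a composition series under $I$. Its length is bounded. Let $L_i$ be the first term of unbounded dimension. Each $z\in P$ has a bounded power which is trivial on $L_i/L_{i-1}$. So the number of points of $L_i$ fixed by $z$ tends to infinity, uniformly in $z$. Hence the wild mass $\Sigma/|I|$ tends to $0$. This has three consequences.
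\begin{itemize}
\item $m$ and $m_0$ tend to infinity.
\item $P\le S$. Indeed all upper breaks tend to $0$, while $G/S$ is bounded.
\item $\int\varphi(g^e)\,d\mu=o(\nu)$. Indeed the elements with $\varphi(g^e)\ge\varepsilon\nu$ have bounded order, so they have mass $O(1/m_0+1/m+\Sigma/|I|)$.
\end{itemize}
Thus \eqref{basic} becomes
\begin{equation}\label{better}
\delta\nu\le\bigl(\tfrac12+o(1)\bigr)\int_{B_\varepsilon}\fix\,d\mu+O(\varepsilon)+o(1).
\end{equation}

By \eqref{rigid}, the integral of $\fix$ outside $B_\varepsilon$ is now at most $2+O(\varepsilon)+o(1)$. Also $\mu(B_\varepsilon)\ll1/(\varepsilon\nu)$, and $L_i^\perp$ contains only $o(\nu)$ points. So the points of $\Omega$ in $L_i^\perp$ contribute at most $2+o(1)$ to $\int\fix\,d\mu$ at the wild point.

Each $I$-orbit among these points contributes $1-o(1)$ to the part $u\le0$. The chain $L_1,\dots,L_t,L_{t-1}^\perp,\dots,L_i^\perp$ exhibits $2t-i$ such orbits, and so $i=t$. Now each $z\in P$ fixes $\gg|L|$ points of $L$, and $\Sigma/|I|\ge1/(2m)$. So the wild part contributes at least a constant $c_1>0$.

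It follows that $L^\perp$ contains a single orbit. Thus $I$ is transitive on the points of $L$, and $L^\perp/L$ is anisotropic. The group $P$ is trivial on $L$ and on $L^\perp/L$, and $m\asymp|L|\asymp\nu^{1/2}$.

We record one observation. Suppose that the least support of a nontrivial element of $P$ tends to infinity. An element of $B_\varepsilon\cap I$ has commutators and $p$-part of bounded support, and these lie in $P$. So it is central in $I$, of bounded order prime to $p$. The central $p'$-elements of $I$ form a cyclic group whose order divides $l_1$.

\smallskip
\emph{Step 3: the case $|I|\asymp\nu$.} Here $|P|\asymp m$ and $\kappa$ is bounded. By \eqref{fixb} the observation applies, and $|B_\varepsilon\cap I|\le l_1-1$. So \eqref{better} gives $\kappa\le\frac12(l_1-1)+o(1)$. Lemma \ref{local}(b) gives $\kappa\ge l_1-1-o(1)$. Hence $l_1=1$, $\kappa\to0$ and $j=1$.

Then $\Sigma=(1+\kappa)(|P|+1)$, that is,
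$$\sum_{l\ge2}(|I_l|-1)=\kappa(|P|+1)+2.$$
The right side is positive and is $o(m)$. So the last lower break $l$ is at least $2$. By Lemma \ref{local}(a), the left side is then at least $(l-1)(|I_l|-1)\ge m/2$. This is a contradiction.

\smallskip
\emph{Step 4: the case $|I|/\nu\to\infty$.} Now every orbit on $\Omega$ contributes $1-o(1)$, and there are at least two. Adding the wild part, we get $\int\fix\,d\mu\ge2+c_1-o(1)$. Hence $\delta\nu\ge c_1-o(1)$. By \eqref{better}, it suffices to prove that $\mu(B_\varepsilon)=o(1/\nu)$ for each $\varepsilon$.

This is clear if the observation applies. Otherwise $P$ has nontrivial elements $z$ of bounded support. We show that the normal closure in $I$ of any such $z$ has order larger than every fixed power of $\nu$. This suffices, because $|B_\varepsilon|\le\nu^{O(1)}$ and the groups $I^u$ are normal in $I$.

Suppose first that $z$ is trivial on $L^\perp$. Put $D=[E,z]\subset L$, and fix $k$. The stabilizers in $C$ of the points of $L$ are bounded. So for almost all $(c_1',\dots,c_k')\in C^k$ the spaces $c_i'D$ are independent. The product $x$ of the corresponding conjugates of $z$ then has $[E,x]=\bigoplus c_i'D$. This space determines the tuple up to boundedly many choices. So the normal closure has order $\gg m^k$.

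Suppose next that $z-1$ induces a nonzero map $\pi:L^\perp/L\to L$. Let $C'\le C$ be a subgroup of bounded index, lifted to isometries which are trivial on $L^\perp/L$. For $c\in C'$, the commutator of $z$ with its conjugate by $c$ has bounded support and is trivial on $L^\perp$. It equals $1\pm(c\pi\pi^*-\pi\pi^*c^*)$, where $*$ denotes the adjoint. If $\pi\pi^*\ne0$, this is nontrivial for almost all $c$, and the first case applies.

As $L^\perp/L$ is anisotropic, $\pi\pi^*=0$ happens only for an orthogonal group in characteristic two, with $\pi$ of rank one. The kernel of $\pi$ then lifts to a nonsingular vector $v$ fixed by $z$ and $C'$. The element $z$ acts nontrivially on the symplectic space $v^\perp/\langle v\rangle$, in which $L$ is Lagrangian. The first argument applies in that space.
\end{proof}

\section{Determination of the monodromy groups}
\begin{thm}\label{main}
There is an absolute constant $C_0$ with the following property. Let $\sF$ be a rigid $\overline{\mathbb Q}_\ell$-local system on a dense open set of $\P^1$, over an algebraically closed field of any characteristic $p>0$, with finite monodromy group $\Gamma$. Let $L$ be a quasisimple subnormal subgroup of $\Gamma$, put $S=L/Z(L)$, and let $V$ be a nontrivial irreducible constituent of $\sF|_L$. If $|S|>C_0$, then one of the following holds, with $q$ a power of $p$.
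\begin{enumerate}[\rm(i)]
\item $L=\Alt_N$, and $\dim V\le N^{C_0}$.
\item $S$ is $\PSL_N(q)$, $\PSU_N(q)$, or $\PSp_N(q)$ with $q$ odd. If $N\ge5$, then $V$ is a Weil representation.
\item $S$ is ${}^2B_2(q)$ or ${}^2G_2(q)$.
\item $S$ is $G_2(q)$, ${}^3D_4(q)$, ${}^2F_4(q)$ or $\PO_8^-(q)$.
\end{enumerate}
\end{thm}
\begin{proof}
Otherwise Lemma \ref{reduce} gives a sequence of rigid triples with $|S|\to\infty$ which violate the conclusion. By the classification of finite simple groups, we may assume that all the $S$ are alternating, or that all are of Lie type.

In the first case, apply Proposition \ref{alt} to each nontrivial constituent of $\sF|_L$. None is a spin representation, so $L=\Alt_N$ and (i) holds.

In the second case, $q$ is a power of $p$ by Theorem \ref{char}. If $q\to\infty$, then Theorem \ref{large} applies to every type except those in (iii) and (iv) and the linear and unitary groups with $N\le4$. If $q$ is constant, then $S$ is classical of dimension tending to infinity, and Theorem \ref{small} applies.
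\end{proof}

\begin{rmk}
None of the six families in (i)--(iii) can be removed. Infinitely many alternating, linear, unitary and symplectic groups come from hypergeometric sheaves; see \cite{KT} and \cite{KTbook}. The Suzuki and Ree groups come from their Deligne--Lusztig curves \cite{Gr}.
\end{rmk}

\begin{rmk}
We do not know whether any family in (iv) contributes infinitely many groups. For the first two and the last of them, the long relative roots form a system of type $A$, and the count in Step 2 of Theorem \ref{large} does not exclude them. We expect that in (i) the representation $V$ is always the deleted permutation module, but we have not proved this. We have not computed $C_0$. The theorem says nothing about monodromy groups without quasisimple subnormal subgroups, such as extraspecial normalizers.
\end{rmk}

\end{document}
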